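# A short proof of the error bounds for distributed sparse multicategory discriminant analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sun (2022) proved recursive and iterated error bounds for distributed sparse multicategory linear discriminant analysis with $n\gtrsim s\log(d/\delta)$ observations per machine. We give a short, self-contained proof under the same hypotheses. The usual difficulty is a restricted eigenvalue bound for the sample covariance. We obtain it by checking a scalar tail bound on finitely many integer vectors and computing one expectation. No covering argument, chaining or theorem on empirical processes is used.

## 1. The theorem

### Setting

There are $M$ machines and $K\ge2$ classes. Each machine holds $b\ge 2$ observations from each class; the sample covariance below is undefined for $b=1$. Put $n=Kb$ and $N=Mn$. We condition on the labels. The observations $x_{mki}\in\mathbb R^d$, for $m\le M$, $k\le K$ and $i\le b$, are then independent, with mean $\mu_k$ and positive definite covariance $\Sigma$.

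Write $|u|_\Sigma=(u^\top\Sigma u)^{1/2}$, and let $h_S$ be the restriction of a vector $h$ to the coordinates in $S$. For matrices, $\|\cdot\|_{1,1}$, $\|\cdot\|_{2,2}$ and $\|\cdot\|_{\max}$ are the entrywise $\ell_1$, $\ell_2$ and $\ell_\infty$ norms.

Let $U$ have columns $\mu_k-\frac1K\sum_l\mu_l$ for $k\le K-1$. The target is $W^*=\Sigma^{-1}U$, which has $s\ge1$ nonzero entries. The assumptions of Chen and Sun [3] are as follows.

* **(A1)** $\mathbb E\exp\big(u^\top(x_{mki}-\mu_k)\big)\le\exp(\sigma^2|u|_\Sigma^2/2)$ for all $u\in\mathbb R^d$.
* **(A2)** $\Sigma_{jj}\le c_0$ for all $j$.
* **(A3)** $h^\top\Sigma h\ge\kappa_0\|h\|_2^2$ for all $h$ in the cone
$$\mathcal C=\{h:\ \|h_{S^c}\|_1\le3\|h_S\|_1\text{ for some }S\text{ with }|S|\le s\}.$$

Expanding (A1) at $u=0$ gives $\sigma\ge1$. Taking $h=e_1$ in (A3) gives $\kappa_0\le c_0$.

Let $\bar x_{mk}=\frac1b\sum_i x_{mki}$. Machine $m$ computes the matrix $\hat U^m$ with columns $\bar x_{mk}-\frac1K\sum_l\bar x_{ml}$, and
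$$\hat\Sigma^m=\frac1{n-K}\sum_{k,i}(x_{mki}-\bar x_{mk})(x_{mki}-\bar x_{mk})^\top .$$
Its loss is $\mathcal L_m(W)=\frac12\langle W,\hat\Sigma^mW\rangle-\langle W,\hat U^m\rangle$. We abbreviate
$$H=\hat\Sigma^1,\qquad \bar\Sigma=\frac1M\sum_m\hat\Sigma^m,\qquad \bar U=\frac1M\sum_m\hat U^m .$$
Given a current estimate $V$, one round of the algorithm minimizes
$$
\begin{aligned}
F_{V,\lambda}(W)&=\mathcal L_1(W)+\Big\langle\frac1M\sum_m\nabla\mathcal L_m(V)-\nabla\mathcal L_1(V),\,W\Big\rangle+\lambda\|W\|_{1,1}\\
&=\tfrac12\langle W,HW\rangle+\langle(\bar\Sigma-H)V-\bar U,\,W\rangle+\lambda\|W\|_{1,1}.
\end{aligned}
$$
Thus $\hat W_{t+1}$ minimizes $F_{\hat W_t,\lambda_{t+1}}$. We allow any starting matrix $\hat W_0$, including the local estimator used in [3].

### Statement

Fix $0<\delta<1/3$, since the theorem is vacuous for larger $\delta$. Set
$$c_1=48\sigma^2c_0,\qquad c_2=2\sigma\sqrt{c_0},\qquad c_3=2^{18}\sigma^4c_0/\kappa_0 .$$
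As in [3], put
$$a_n=c_1\sqrt{\frac{\log(dM/\delta)}N}\,\|W^*\|_{1,1}+c_2\sqrt{\frac{K\log(dMK/\delta)}N},\qquad b_n=2c_1\sqrt{\frac{\log(dM/\delta)}n},$$
and $\mathfrak a=192sa_n/\kappa_0$, $\mathfrak b=192sb_n/\kappa_0$. Write
$$D_t=\|\hat W_t-W^*\|_{1,1},\qquad R_t=\|\hat W_t-W^*\|_{2,2}.$$

**Theorem 1** (the two theorems of Chen and Sun [3, Section 4]). *Assume (A1)–(A3) and $n\ge c_3s\log(d/\delta)$, and take $\lambda_{t+1}=2a_n+2b_nD_t$. With probability at least $1-3\delta$, for all $t\ge0$,*
$$\max\{D_{t+1},\,4\sqrt s\,R_{t+1}\}\ \le\ \mathfrak a+\mathfrak bD_t\ \le\ \mathfrak a\sum_{i=0}^t\mathfrak b^i+\mathfrak b^{t+1}D_0 .$$

The first inequality is their recursive bound, and the second gives their iterated bound. The constants are called universal in [3]. There, as here, they depend on $\sigma,c_0,\kappa_0$ and on nothing else (see Section 5).

We prove a slightly stronger statement. Put $L=\log(d/\delta)$ and
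$$\alpha=c_1\sqrt{\frac LN}\,\|W^*\|_{1,1}+c_2\sqrt{\frac{K\log(dK/\delta)}N},\qquad\beta=2c_1\sqrt{\frac Ln}.$$

**Theorem 2.** *Assume (A1)–(A3) and $n\ge c_3sL$. With probability at least $1-3\delta$, the following holds simultaneously for all $V$ and all $\lambda\ge2\alpha+2\beta\|V-W^*\|_{1,1}$. The function $F_{V,\lambda}$ attains its minimum, and every minimizer $\hat W$ satisfies*
$$\|\hat W-W^*\|_{2,2}\le\frac{12\sqrt s\,\lambda}{\kappa_0},\qquad\|\hat W-W^*\|_{1,1}\le\frac{48s\lambda}{\kappa_0}.$$

*Proof of Theorem 1 from Theorem 2.* Since $\alpha\le a_n$ and $\beta\le b_n$, we may take $V=\hat W_t$ and $\lambda=\lambda_{t+1}$. This gives
$$\max\{D_{t+1},4\sqrt s\,R_{t+1}\}\le 48s\lambda_{t+1}/\kappa_0=\tfrac12(\mathfrak a+\mathfrak bD_t).$$
The second inequality of Theorem 1 follows by induction on $t$. ∎

## 2. Previous proofs, and what is new

The shifted loss and its recursive analysis are due to Wang, Kolar, Srebro and Zhang [16] and to Jordan, Lee and Yang [4]. The deterministic part of the analysis is the standard Lasso argument of Bickel, Ritov and Tsybakov [1].

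The substantial step is to show that $h^\top Hh\gtrsim\kappa_0\|h\|_2^2$ on $\mathcal C$ with only $n\gtrsim sL$ observations. Entrywise concentration of $H$ cannot give this. If $v=s^{-1/2}\mathbf 1_S$ with $|S|=s$, then $I-vv^\top$ is within $1/s$ of $I$ in every entry, yet it annihilates $v\in\mathcal C$. That route therefore needs $n\gtrsim s^2L$.

The known routes at the correct sample size include the following.

* Chen and Sun [3] invoke a Gaussian-width deviation bound from Pilanci and Wainwright [10]. It rests on the generic chaining theorem of Mendelson, Pajor and Tomczak-Jaegermann [7].
* Raskutti, Wainwright and Yu [12] use Gordon's comparison theorem, which requires Gaussian data.
* Van de Geer and Muro [15] use truncation and Rademacher averages of an empirical process.
* Rudelson and Zhou [13], Loh and Wainwright [6], Oliveira [9], and Lecué and Mendelson [5] first prove a bound uniformly over **all sparse vectors**, and then extend it to the cone. The uniform bound comes from nets in [6, 13], from a PAC-Bayesian inequality in [9], and from VC theory in [5].

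The simplest route I can assemble from this literature uses Oliveira's transfer principle. It says that a symmetric matrix $A$ whose quadratic form is nonnegative on all $q$-sparse vectors satisfies
$$v^\top Av\ge-\frac{\max_jA_{jj}}{q-1}\|v\|_1^2\quad\text{for all }v.$$
Written out, that route has five steps:

1. a scalar tail bound;
2. a volume argument producing a net in each $q$-dimensional coordinate subspace;
3. a union bound;
4. an approximation argument passing from each net to its subspace;
5. Maurey's averaging, which proves the transfer principle.

**The simplification is that steps 2 and 4 can be deleted, with nothing put in their place.** Up to scaling, Maurey's average evaluates the quadratic form only at sums of $q$ signed coordinate vectors. There are at most $(2d)^q$ of these, so the union bound can be taken over them directly. A uniform bound over sparse vectors is never needed. The same scalar tail bound also gives the entrywise covariance estimates, and a single columnwise inequality replaces the two cone arguments and the separate error calculation in [3].

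The averaging computation in Lemma 4 is not new. It is Maurey's method [11] as used in [5, 9], and its simplex version is the grid bound of Bomze and de Klerk [2] and Nesterov [8]. A union bound over finite averages, followed by an expectation, also appears in the margin bound of Schapire, Freund, Bartlett and Lee [14]. The contribution here is to use the grid form to remove the uniform concentration step from the restricted eigenvalue bound, and hence from Theorem 1. I know of no earlier proof that does so.

As by-products, Theorem 2 has explicit constants, removes $M$ from the logarithms, and halves the error bound in terms of $\lambda$. It also shows that the iterates exist, which is not automatic when $H$ is singular.

None of the cited results is used in the proof below.

## 3. Two lemmas

The first lemma is a Bernstein-type bound for one fixed pair of directions.

**Lemma 3.** *Let $(Q,r)$ be $(H,n)$ or $(\bar\Sigma,N)$. For fixed $u,v\in\mathbb R^d$ and $0<\theta\le1$,*
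$$\mathbb P\big(|u^\top(Q-\Sigma)v|>16\sigma^2\theta\,|u|_\Sigma|v|_\Sigma\big)\le4e^{-r\theta^2/2}.$$

*Proof.* Call a real random variable $X$ *standard* if $\mathbb Ee^{tX}\le e^{t^2/2}$ for all real $t$. If $X$ is standard and $g\sim N(0,1)$ is independent of it, then
$$\mathbb Ee^{X^2/4}=\mathbb Ee^{gX/\sqrt2}\le\mathbb Ee^{g^2/4}=\sqrt2 .$$
Let $X,Y$ be standard, possibly dependent, and put $Z=XY/4$. Since $e^{|Z|}\le\frac12(e^{X^2/4}+e^{Y^2/4})$, we have $\mathbb Ee^{|Z|}\le\sqrt2$. The exponential series gives
$$\mathbb Ee^{\pm\theta Z}\le1\pm\theta\,\mathbb EZ+\theta^2(\mathbb Ee^{|Z|}-1)\le e^{\pm\theta\mathbb EZ+\theta^2/2}.$$
By Markov's inequality, any sum $T$ of at most $r$ independent terms of the form $XY-\mathbb E[XY]$ therefore satisfies
$$\mathbb P(|T|>4r\theta)\le2e^{-r\theta^2/2}.\tag{1}$$

The lemma is trivial if $u$ or $v$ is zero. Otherwise rescale so that $\sigma|u|_\Sigma=\sigma|v|_\Sigma=1$. The $r$ observations in $Q$ form $r/b$ groups $\gamma=(m,k)$. Put
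$$X_{\gamma i}=u^\top(x_{mki}-\mu_k),\qquad X_\gamma=b^{-1/2}\sum_iX_{\gamma i},$$
and define $Y_{\gamma i},Y_\gamma$ in the same way using $v$. All these variables are standard, by (A1) and independence. The products $X_{\gamma i}Y_{\gamma i}$ and $X_\gamma Y_\gamma$ have mean $\rho=u^\top\Sigma v$. Expanding the sample covariance gives
$$\Big(r-\frac rb\Big)\,u^\top(Q-\Sigma)v=\sum_{\gamma,i}(X_{\gamma i}Y_{\gamma i}-\rho)-\sum_\gamma(X_\gamma Y_\gamma-\rho).$$
Apply (1) to each of the two sums, and use $r-r/b\ge r/2$. ∎

For an integer $q\ge2$, let $\mathcal G_q$ be the set of sums of $q$ vectors from $\{\pm e_1,\dots,\pm e_d\}$, with repetitions allowed. Then $|\mathcal G_q|\le(2d)^q$.

**Lemma 4.** *If $A$ is symmetric and $w^\top Aw\ge0$ for all $w\in\mathcal G_q$, then*
$$v^\top Av\ge-\frac{\max_jA_{jj}}{q-1}\,\|v\|_1^2\qquad\text{for all }v\in\mathbb R^d.$$

*Proof.* We may assume $\|v\|_1=1$. Let $\xi_1,\dots,\xi_q$ be independent, each equal to $\operatorname{sign}(v_j)e_j$ with probability $|v_j|$. Then $\mathbb E\xi_i=v$, and $w=\sum_i\xi_i$ lies in $\mathcal G_q$. Hence
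$$0\le\mathbb E\,w^\top Aw=q(q-1)\,v^\top Av+q\sum_j|v_j|A_{jj}.$$
The last sum is at most $\max_jA_{jj}$. ∎

## 4. Proof of Theorem 2

### Step 1: finitely many scalar inequalities

Let $q=1+\lceil64c_0s/\kappa_0\rceil$. We claim that each of the following three lines fails with probability at most $\delta$:
$$\|H-\Sigma\|_{\max}\le c_1\sqrt{L/n}\quad\text{and}\quad\|\bar\Sigma-\Sigma\|_{\max}\le c_1\sqrt{L/N},\tag{2}$$
$$|w^\top(H-\Sigma)w|\le\tfrac12w^\top\Sigma w\quad\text{for all }w\in\mathcal G_q,\tag{3}$$
$$\|\bar U-U\|_{\max}\le c_2\sqrt{K\log(dK/\delta)/N}.\tag{4}$$

For (2), apply Lemma 3 to all pairs of coordinate vectors, with $\theta=3\sqrt{L/r}\le1$. The failure probability is at most $8d^2e^{-9L/2}\le8\delta^4\le\delta$.

For (3), apply Lemma 3 with $u=v=w$ and $\theta=1/(32\sigma^2)$. The sample size assumption and $c_0s/\kappa_0\ge1$ give
$$n\theta^2/2\ge128(c_0s/\kappa_0)L\ge(q+3)L.$$
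Since $2d\le e^L$, the failure probability is at most $4(2d)^qe^{-(q+3)L}\le4\delta^3\le\delta$.

For (4), write
$$(\bar U-U)_{jk}=\sum_{m,l,i}\frac{\mathbf 1_{l=k}-1/K}{Mb}\,(x_{mli}-\mu_l)_j .$$
The squared coefficients sum to $(1-1/K)/(Mb)\le K/N$. By (A1) and (A2), the moment generating function of this entry is at most $\exp\big(t^2\sigma^2c_0K/(2N)\big)$. Chernoff's bound and a union bound give failure probability at most $2dK\,e^{-2\log(dK/\delta)}\le\delta$.

Assume (2)–(4) from now on. This event does not involve $V$ or $\lambda$, and the rest of the proof is deterministic.

### Step 2: the restricted eigenvalue bound

Let $A=H-\Sigma/2$. By (3), $0\le w^\top Aw\le w^\top\Sigma w$ on $\mathcal G_q$. Taking $w=qe_j$ gives $A_{jj}\le c_0$. Every $h\in\mathcal C$ satisfies $\|h\|_1\le4\sqrt s\,\|h\|_2$. So (A3) and Lemma 4 yield
$$h^\top Hh=\tfrac12h^\top\Sigma h+h^\top Ah\ge\Big(\frac{\kappa_0}2-\frac{16c_0s}{q-1}\Big)\|h\|_2^2\ge\frac{\kappa_0}4\|h\|_2^2\qquad(h\in\mathcal C).\tag{5}$$

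### Step 3: one Lasso inequality

Since $\Sigma W^*=U$, the gradient at $W^*$ of the smooth part of $F_{V,\lambda}$ is
$$G=(\bar\Sigma-\Sigma)W^*-(\bar U-U)+(\bar\Sigma-H)(V-W^*).$$
By (2), (4) and the inequality $\|BC\|_{\max}\le\|B\|_{\max}\|C\|_{1,1}$,
$$\|G\|_{\max}\le\alpha+\beta\|V-W^*\|_{1,1}\le\lambda/2 .$$

Let a subscript $k$ on a matrix denote its $k$th column. The objective separates:
$$F_{V,\lambda}(W^*+\Delta)-F_{V,\lambda}(W^*)=\sum_kf_k(\Delta_k),$$
where
$$f_k(h)=\tfrac12h^\top Hh+G_k^\top h+\lambda\big(\|W_k^*+h\|_1-\|W_k^*\|_1\big).$$
Fix $k$, let $S$ be the support of $W_k^*$, and put $s_k=|S|$. We have
$$G_k^\top h\ge-\tfrac\lambda2\|h\|_1,\qquad\|W_k^*+h\|_1-\|W_k^*\|_1\ge\|h_{S^c}\|_1-\|h_S\|_1 .$$
Hence $f_k(h)\le0$ implies
$$h^\top Hh+\lambda\|h_{S^c}\|_1\le3\lambda\|h_S\|_1.\tag{6}$$
As $H$ is positive semidefinite and $\lambda>0$, this gives $\|h_{S^c}\|_1\le3\|h_S\|_1$, so $h\in\mathcal C$. Now (5) and (6) give $\frac{\kappa_0}4\|h\|_2^2\le3\lambda\sqrt{s_k}\,\|h\|_2$. Therefore
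$$\|h\|_2\le\frac{12\sqrt{s_k}\,\lambda}{\kappa_0},\qquad\|h\|_1\le4\sqrt{s_k}\,\|h\|_2\le\frac{48s_k\lambda}{\kappa_0}.\tag{7}$$

The set $\{f_k\le0\}$ is closed, contains $0$, and is bounded by (7). So each $f_k$ attains its minimum, and every minimizer satisfies (7). The minimizers of $F_{V,\lambda}$ are exactly the matrices $W^*+\Delta$ in which each column $\Delta_k$ minimizes $f_k$. Sum the squared $\ell_2$ bounds and the $\ell_1$ bounds in (7) over $k$, using $\sum_ks_k=s$. This proves Theorem 2. ∎

## 5. A note on the word "universal"

The proof in [3] absorbs $\sigma$, $c_0$ and $\kappa_0$ into $c_1,c_2,c_3$. Theorem 1 makes that dependence explicit and does not weaken the result. Indeed, the statement would be false with purely numerical constants.

To see this, take $d=M=1$, $K=2$, $\mu_1=-\mu_2=1$ and $\delta=1/10$. Let the noise equal $\pm\sqrt{2n}$ with probability $1/(4n)$ each, and $0$ otherwise. Then $\Sigma=U=W^*=1$, and (A1)–(A3) hold with $\sigma=\sqrt{2n}$ and $c_0=\kappa_0=s=1$.

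With probability at least $1/2>3\delta$, all the noise vanishes, so $H=\bar\Sigma=0$ and $\bar U=1$. The local estimator with penalty $\lambda_0=2$ is then $\hat W_0=0$, and the next objective is $-w+\lambda_1|w|$. If the constants were numerical, every large even $n$ would satisfy the sample size condition and give $\lambda_1<1$. The objective would then be unbounded below.
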